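\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of Pleijel's theorem for degenerate operators]{A short proof of Pleijel's theorem for\\ degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Helffer showed that Pleijel's bound on the number of nodal domains holds, with the Euclidean constant, for the Baouendi--Grushin operator and for operators that degenerate at the boundary. We give one short proof of both results. It needs neither Weyl asymptotics nor heat kernel bounds for degenerate operators. The degeneracy is handled by the Loomis--Whitney inequality.
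\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1\leq\lambda_2\leq\ldots$ be the eigenvalues, repeated according to multiplicity, of the Dirichlet Laplacian on a bounded domain $\Omega\subset\R^d$, $d\geq2$. A nodal domain of a real eigenfunction $\psi$ is a connected component of $\{x\in\Omega:\ \psi(x)\neq0\}$. We write $\nu_k$ for the supremum of the number of nodal domains among the eigenfunctions with eigenvalue $\lambda_k$, and we use the same notation for the other operators below. Courant \cite{C} proved that $\nu_k\leq k$, and the argument of Pleijel \cite{Pl} gives
\begin{equation}\label{eq:pleijel}
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\gamma(\R^d):=\big(C^{\rm FK}\big)^{-d/2}\,\mathcal W^{-1}\,.
\end{equation}
Here $C^{\rm FK}=C^{\rm FK}(\R^d)$ is the sharp constant in the Faber--Krahn inequality
\begin{equation}\label{eq:fkeucl}
\int_\omega|\nabla v|^2\,dx\geq C^{\rm FK}\,|\omega|^{-2/d}\int_\omega v^2\,dx\,,\qquad v\in C^1_c(\omega)\,,
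\end{equation}
for bounded open sets $\omega\subset\R^d$, and $\mathcal W=\mathcal W(\R^d)$ is the constant in Weyl's law
\begin{equation}\label{eq:weyleucl}
\lim_{\lambda\to\infty}\lambda^{-d/2}N(\lambda,-\Delta^{\rm D}_\omega)=\mathcal W\,|\omega|
\end{equation}
for the number of Dirichlet eigenvalues of $\omega$ below $\lambda$. B\'erard and Meyer \cite{BerMe} checked that $\gamma(\R^d)<1$ and extended \eqref{eq:pleijel} to Riemannian manifolds. Among later extensions we mention those to Neumann and Robin problems by L\'ena \cite{Le} and to Schr\"odinger operators by Charron and L\'ena \cite{ChLe}.

Recently, Frank and Helffer \cite{FH} proved \eqref{eq:pleijel} for two families of degenerate elliptic operators. Their proof, the only earlier one we know of, has three ingredients for each family. The first is a Weyl formula, obtained from heat traces and coherent states for one family and from \cite{BiSo,Ta} for the other. The second is an almost sharp Faber--Krahn inequality for sets of small measure away from the degeneracy. The third is a non-sharp Faber--Krahn inequality for arbitrary sets. It is derived from four weighted Sobolev inequalities, whose proofs depend on the dimension and use the heat kernel bounds of \cite{RoSi}, the method of \cite{Ru} and the embedding theorems of \cite{OK}.

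The purpose of this note is to prove both theorems by a single elementary argument. The main point is that the third ingredient follows in a few lines, in all dimensions, by integrating along coordinate lines as in Gagliardo's proof of the Sobolev inequality \cite{Ga}. For the Baouendi--Grushin operator this works because the coefficient of each derivative is constant in the direction of that derivative. For the second family one also needs Hardy's inequality. The first two ingredients are replaced by \eqref{eq:fkeucl} and \eqref{eq:weyleucl} on finitely many cubes on which the coefficients are nearly constant. One inequality then applies to every nodal domain, and only one small parameter is needed.

Several of the ideas are borrowed. Using a non-sharp inequality on an exceptional set of small measure is the strategy of \cite{Le,FH}. Applying the Faber--Krahn inequality to the intersection of a nodal domain with one cube of a partition of unity, and bounding the counting function only from below by Dirichlet bracketing, is the method of \cite{ChLe}. For Baouendi--Grushin operators that degenerate on a hyperplane, the third ingredient is already deduced from an $L^1$ inequality in \cite[Proposition 6.1]{FH}, where the latter comes from a change of variables. In any codimension, the corresponding $L^1$ inequality is a special case of a result of Giang, Tri and Tuan \cite[Theorem 1.1]{GTT}, proved by reduction to weighted Euclidean inequalities. We do not use these results.

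\section{Main results}

Throughout, functions are real-valued and $\Omega$ is nonempty. Dirichlet realizations are defined by closing the quadratic form on $C^1_c(\Omega)$.

\subsection{The Baouendi--Grushin operator}
Let $n,m\geq1$ and $\alpha\geq0$. We put $d=n+m$ and write $x=(y,z)\in\R^n\times\R^m$. The following is \cite[Theorem 2.2]{FH}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^{n+m}$ be open with $\int_\Omega|y|^{-\alpha m}\,dx<\infty$. Then the Dirichlet realization of $-\Delta_y-|y|^{2\alpha}\Delta_z$ in $L^2(\Omega)$ has discrete spectrum, and
$$
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\gamma(\R^{n+m})\,.
$$
\end{theorem}

The definition of $\nu_k$ presupposes that eigenfunctions are continuous in $\Omega$. As noted in \cite{FH}, this follows from the H\"older regularity theorem of Franchi and Lanconelli \cite{FrLa}, applied to $e^{\sqrt{\lambda_k}\,t}\psi(x)$ in $\Omega\times\R$.

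\subsection{Operators degenerating on the boundary}
We write $d_\Omega(x)=\dist(x,\Omega^c)$.

\begin{assumption}\label{ass}
The set $\Omega\subset\R^d$, $d\geq2$, is open and bounded with Lipschitz boundary. The exponents $\alpha,\beta\in\R$ satisfy $\alpha<1$ and $\alpha-\beta<2/d$. The symmetric matrix $a\in C(\Omega,\R^{d\times d})$ and the function $b\in C(\Omega)$ are bounded above and below by positive constants.
\end{assumption}

\begin{theorem}\label{maindeg}
If Assumption \ref{ass} holds, then the Dirichlet realization of the operator $-d_\Omega^{-\beta}\,b^{-1}\,\nabla\cdot d_\Omega^\alpha\,a\nabla$ in $L^2(\Omega,d_\Omega^\beta\,b\,dx)$ has discrete spectrum, and
$$
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\gamma(\R^d)\,.
$$
\end{theorem}

Here eigenfunctions are continuous by interior elliptic regularity \cite[Theorem 8.24]{GT}. Theorem \ref{maindeg} contains \cite[Theorem 2.5]{FH}, which assumes in addition that $\partial\Omega$ is $C^1$, that $\alpha\geq0$ and $\beta>-2$, and that $a$ and $b$ are continuous on $\overline\Omega$.

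\subsection{Outline of the paper}
In Section \ref{sec:strategy} we deduce both theorems from three lemmas. These are proved in Sections \ref{sec:cubes}, \ref{sec:fk} and \ref{sec:nodal}. Section \ref{sec:final} comments on the scope of the argument.

\section{Proof of the main results}\label{sec:strategy}

\subsection{A common setting}
In both theorems the quadratic form and the norm have the form
$$
h[u]=\int_\Omega\nabla u\cdot A\nabla u\,dx\,,\qquad\|u\|^2=\int_\Omega u^2\,w\,dx\,,
$$
where $w>0$ and the symmetric matrix $A\geq0$ are continuous in $\Omega$, and $\Sigma:=\{\det A=0\}$ is a Lebesgue null set. On compact subsets of $\Omega\setminus\Sigma$ the form norm $(h[u]+\|u\|^2)^{1/2}$ controls the $H^1$ norm. Hence $h$ is closable on $C^1_c(\Omega)$, the domain $\V$ of its closure is contained in $H^1_{\rm loc}(\Omega\setminus\Sigma)$, and $h$ is given on $\V$ by the same integral. Let $H$ be the associated operator and $N(\lambda)$ the dimension of its spectral subspace for $[0,\lambda)$.

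For open sets $\omega\subset\Omega$ we put
$$
E(\omega):=\inf_{0\neq u\in C^1_c(\omega)}\frac{h[u]}{\|u\|^2}\,,\qquad E(\emptyset):=\infty\,,
$$
and we introduce the measure
$$
d\mu:=w^{d/2}\,(\det A)^{-1/2}\,dx\,.
$$
In Theorem \ref{main} its density is $|y|^{-\alpha m}$. In Theorem \ref{maindeg} its density is comparable to $d_\Omega^{-(\alpha-\beta)d/2}$, which is integrable because $(\alpha-\beta)d/2<1$ and the boundary is Lipschitz. So $0<\mu(\Omega)<\infty$ in both cases.

\subsection{The ingredients}
The first lemma transfers \eqref{eq:fkeucl} and \eqref{eq:weyleucl} to cubes that fill most of $\Omega$.

\begin{lemma}\label{cubes}
Let $0<\epsilon<\mu(\Omega)$ and $\kappa:=1+\epsilon$. There are disjoint open cubes $Q_1,\ldots,Q_J$ with closures in $\Omega\setminus\Sigma$, whose union $G$ satisfies $\mu(\Omega\setminus G)<\epsilon$, such that
\begin{equation}\label{eq:fkcube}
E(\omega)\geq\kappa^{-2}\,C^{\rm FK}\mu(\omega)^{-2/d}\qquad\text{for all open}\ \omega\subset Q_j\,,\ 1\leq j\leq J\,.
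\end{equation}
Moreover,
\begin{equation}\label{eq:lower}
\liminf_{\lambda\to\infty}\lambda^{-d/2}N(\lambda)\geq\kappa^{-d}\,\mathcal W\,(\mu(\Omega)-\epsilon)\,.
\end{equation}
\end{lemma}

The second lemma, which corresponds to \cite[Lemmas 3.3 and 3.7]{FH}, takes care of the rest of $\Omega$. It is the only one that uses the particular form of $A$ and $w$.

\begin{lemma}\label{fkunif}
In the setting of either theorem there is a $c>0$ such that
\begin{equation}\label{eq:fkunif}
E(\omega)\geq c\,\mu(\omega)^{-2/d}\qquad\text{for all open}\ \omega\subset\Omega\,.
\end{equation}
For the Baouendi--Grushin operator one can take $c=n+m$.
\end{lemma}

The third lemma is a standard fact about nodal domains.

\begin{lemma}\label{nodal}
If $D$ is a nodal domain of a continuous eigenfunction of $H$ with eigenvalue $\lambda$, then $E(D)\leq\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maindeg}]
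\emph{Step 1. Localization.} Fix $0<\epsilon<\mu(\Omega)$ and take the cubes from Lemma \ref{cubes}. Choose closed cubes $Q_j'\subset Q_j$ so large that the open set
$$
Q_0:=\Omega\setminus(Q_1'\cup\ldots\cup Q_J')
$$
satisfies $\mu(Q_0)<\epsilon$. Let $\theta_j\in C^1_c(Q_j)$ be equal to $\pi/2$ near $Q_j'$ and put
$$
\chi_0:=\cos(\theta_1+\ldots+\theta_J)\,,\qquad\chi_j:=\sin\theta_j\quad\text{for}\ 1\leq j\leq J\,.
$$
Then $\sum_{j=0}^J\chi_j^2=1$, and multiplication by $\chi_j$ maps $C^1_c(\omega)$ into $C^1_c(\omega\cap Q_j)$ for every open $\omega\subset\Omega$. Since $\sum_j\chi_j\nabla\chi_j=0$, we have for $u\in C^1_c(\Omega)$ the IMS formula
\begin{equation}\label{eq:ims}
\sum_{j=0}^Jh[\chi_ju]=h[u]+\int_\Omega u^2\sum_{j=0}^J\nabla\chi_j\cdot A\nabla\chi_j\,dx\leq h[u]+\Lambda\,\|\1_Gu\|^2\,,
\end{equation}
with a constant $\Lambda$ independent of $u$. As $\sum_j\|\chi_ju\|^2=\|u\|^2$, it follows that
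\begin{equation}\label{eq:min}
\min_{0\leq j\leq J}E(\omega\cap Q_j)\leq E(\omega)+\Lambda\qquad\text{for all open}\ \omega\subset\Omega\,.
\end{equation}

\emph{Step 2. Discreteness of the spectrum.} By \eqref{eq:fkunif} for $\omega=Q_0$ and \eqref{eq:ims},
$$
\|u\|^2\leq\|\chi_0u\|^2+\|\1_Gu\|^2\leq c^{-1}\epsilon^{2/d}\big(h[u]+\Lambda\|\1_Gu\|^2\big)+\|\1_Gu\|^2\,,
$$
and by density this holds for all $u\in\V$. If $u_l\rightharpoonup0$ in $\V$, then $\|\1_Gu_l\|\to0$ by Rellich's theorem on the cubes, so $\limsup_l\|u_l\|^2\leq c^{-1}\epsilon^{2/d}\sup_lh[u_l]$. Since $\epsilon$ is arbitrary, $\|u_l\|\to0$. Thus $H$ has compact resolvent and $\lambda_k\to\infty$.

\smallskip
\emph{Step 3. Counting.} Let $D$ be a nodal domain of an eigenfunction with eigenvalue $\lambda_k$. By Lemma \ref{nodal} and \eqref{eq:min}, we have $E(D\cap Q_j)\leq\lambda_k+\Lambda$ for some $j$. We apply \eqref{eq:fkcube} if $j\geq1$ and \eqref{eq:fkunif} if $j=0$. In either case,
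$$
1\leq(\lambda_k+\Lambda)^{d/2}\Big(\kappa^d\,(C^{\rm FK})^{-d/2}\mu(D)+c^{-d/2}\mu(D\cap Q_0)\Big)\,.
$$
The nodal domains are disjoint, so summation over $D$ gives
$$
\nu_k\leq(\lambda_k+\Lambda)^{d/2}\Big(\kappa^d\,(C^{\rm FK})^{-d/2}\mu(\Omega)+c^{-d/2}\epsilon\Big)\,.
$$
Since $k\geq N(\lambda_k)$, we conclude from \eqref{eq:lower} that
$$
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\frac{\kappa^d\,(C^{\rm FK})^{-d/2}\mu(\Omega)+c^{-d/2}\epsilon}{\kappa^{-d}\,\mathcal W\,(\mu(\Omega)-\epsilon)}\,.
$$
The right side tends to $\gamma(\R^d)$ as $\epsilon\to0$.
\end{proof}

\section{Almost-Euclidean bounds on cubes}\label{sec:cubes}

\begin{proof}[Proof of Lemma \ref{cubes}]
Choose a compact set $F\subset\Omega\setminus\Sigma$ with $\mu(\Omega\setminus F)<\epsilon$, and let $Q_1,\ldots,Q_J$ be those open cubes of a grid that meet $F$. They cover $F$ up to a null set. Near $F$, both $A$ and $w$ are uniformly continuous and uniformly positive. So, if the grid is fine enough, then $\overline{Q_j}\subset\Omega\setminus\Sigma$ and there are constant matrices $A_j>0$ and numbers $w_j>0$ with
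$$
A_j\leq A\leq\kappa A_j\,,\qquad\kappa^{-1}w_j\leq w\leq w_j\qquad\text{in}\ Q_j\,.
$$
Let $T_j:=w_j^{1/2}A_j^{-1/2}$. If $u=v\circ T_j$, then $\nabla u\cdot A_j\nabla u=w_j\,|\nabla v|^2\circ T_j$. Also, the density of $\mu$ in $Q_j$ lies between $\kappa^{-d}\det T_j$ and $\det T_j$. Hence, for open $\omega\subset Q_j$ and $0\neq u\in C^1_c(\omega)$,
$$
\frac{\int|\nabla v|^2\,dx}{\int v^2\,dx}\leq\frac{h[u]}{\|u\|^2}\leq\kappa^2\,\frac{\int|\nabla v|^2\,dx}{\int v^2\,dx}\,,\qquad\mu(\omega)\leq|T_j\omega|\leq\kappa^d\mu(\omega)\,.
$$
Now \eqref{eq:fkcube} follows from \eqref{eq:fkeucl} on $T_j\omega$. Since the cubes are disjoint, the variational principle gives
$$
N(\lambda)\geq\sum_{j=1}^JN\big(\kappa^{-2}\lambda,-\Delta^{\rm D}_{T_jQ_j}\big)\,,
$$
and \eqref{eq:lower} follows from \eqref{eq:weyleucl} on the parallelepipeds $T_jQ_j$.
\end{proof}

\section{Uniform Faber--Krahn inequalities}\label{sec:fk}

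This section contains the proof of Lemma \ref{fkunif}. We use the Loomis--Whitney inequality \cite{LW} in Gagliardo's form (\cite[Lemma 4.1]{Ga}, see also \cite[Lemma 9.4]{Br}), which is an iteration of H\"older's inequality: if $F_1,\ldots,F_d\geq0$ are measurable on $\R^d$ and $F_i$ does not depend on the coordinate $x_i$, then
\begin{equation}\label{eq:lw}
\int_{\R^d}\prod_{i=1}^dF_i^{\frac1{d-1}}\,dx\leq\prod_{i=1}^d\Big(\int_{\R^{d-1}}F_i\Big)^{\frac1{d-1}}\,.
\end{equation}

\begin{lemma}\label{lines}
Let $\omega\subset\R^d$ be open, let $0\leq f\in C_c(\omega)$ and let $s_1,\ldots,s_d\in C(\omega)$ be positive almost everywhere. If, for each $i$, the function $s_if$ (extended by zero) is Lipschitz in the variable $x_i$, then
$$
\int_\omega f\,dx\leq\Big(\int_\omega\frac{dx}{s_1\cdots s_d}\Big)^{1/d}\,\prod_{i=1}^d\Big(\frac12\int_\omega|\partial_i(s_if)|\,dx\Big)^{1/d}\,.
$$
\end{lemma}

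\begin{proof}
We have $s_if\leq F_i:=\frac12\int_\R|\partial_i(s_if)|\,dx_i$. Multiplying these $d$ inequalities gives
$$
f\leq(s_1\cdots s_d)^{-1/d}\,(F_1\cdots F_d)^{1/d}\qquad\text{a.e.\ in}\ \omega\,.
$$
Integrate over $\omega$, and apply H\"older's inequality with exponents $d$ and $\frac d{d-1}$ and then \eqref{eq:lw}.
\end{proof}

\subsection{The Baouendi--Grushin case}\label{sec:fkbg}
Let $u\in C^1_c(\omega)$. We take $f=u^2$, $s_i=1$ for $i\leq n$ and $s_i=|y|^\alpha$ for $i>n$. Then $dx/(s_1\cdots s_d)=d\mu$ and $h[u]=\sum_i\|s_i\partial_iu\|^2$. Since $s_i$ does not depend on $x_i$, we have $\frac12\partial_i(s_if)=u\,s_i\partial_iu$. Lemma \ref{lines} and the Schwarz and arithmetic-geometric mean inequalities give
$$
\|u\|^2\leq\mu(\omega)^{1/d}\,\|u\|\prod_{i=1}^d\|s_i\partial_iu\|^{1/d}\leq\mu(\omega)^{1/d}\,\|u\|\,\big(h[u]/d\big)^{1/2}\,.
$$
This is \eqref{eq:fkunif} with $c=d$. \qed

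\subsection{The case of boundary degeneration}
We need the classical Hardy inequality of Ne\v{c}as \cite{Ne}: if $\Omega$ is bounded with Lipschitz boundary and $\alpha<1$, then
\begin{equation}\label{eq:hardy}
\int_\Omega d_\Omega^{\alpha-2}u^2\,dx\leq C_{\Omega,\alpha}\int_\Omega d_\Omega^\alpha\,|\nabla u|^2\,dx\qquad\text{for all}\ u\in C^1_c(\Omega)\,.
\end{equation}
We recall the proof. Near a boundary point, $\Omega$ is the region above a Lipschitz graph and $d_\Omega$ is comparable to the height $t$ above the graph. On each vertical segment, integration by parts gives
$$
(1-\alpha)\int_0^Tt^{\alpha-2}u^2\,dt\leq2\int_0^Tt^{\alpha-1}|u\,\partial_tu|\,dt\,,
$$
so $\int_0^Tt^{\alpha-2}u^2\,dt\leq4(1-\alpha)^{-2}\int_0^Tt^\alpha(\partial_tu)^2\,dt$ by the Schwarz inequality. Using finitely many charts, we bound the part of the left side of \eqref{eq:hardy} that comes from a strip $\{d_\Omega<\delta\}$. For the remaining part we apply Poincar\'e's inequality to $\zeta u$, where $\zeta\in C^1_c(\Omega)$ equals $1$ near $\{d_\Omega\geq\delta\}$. The term $u\nabla\zeta$ is supported in the strip and so is already controlled.

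We now prove \eqref{eq:fkunif}. We may assume that $a$ is the identity and $b=1$, since this changes $h$, $\|\cdot\|$ and $\mu$ only by bounded factors. For $u\in C^1_c(\omega)$ we take $f=d_\Omega^\beta u^2$ and $s_i=d_\Omega^{(\alpha-\beta)/2}$ for all $i$. Again $dx/(s_1\cdots s_d)=d\mu$. The function $s_if=d_\Omega^{(\alpha+\beta)/2}u^2$ is Lipschitz and, as $|\nabla d_\Omega|\leq1$,
$$
\tfrac12|\partial_i(s_if)|\leq d_\Omega^{\beta/2}|u|\,\Big(d_\Omega^{\alpha/2}|\nabla u|+\tfrac{|\alpha+\beta|}4\,d_\Omega^{\alpha/2-1}|u|\Big)\,.
$$
Lemma \ref{lines}, the Schwarz inequality and \eqref{eq:hardy} give
$$
\|u\|^2\leq\Big(1+\tfrac{|\alpha+\beta|}4\,C_{\Omega,\alpha}^{1/2}\Big)\,\mu(\omega)^{1/d}\,\|u\|\,h[u]^{1/2}\,.
$$
This is \eqref{eq:fkunif}, and Lemma \ref{fkunif} is proved. \qed

\section{Restriction to a nodal domain}\label{sec:nodal}

Versions of Lemma \ref{nodal} can be found in \cite{BerMe,FH0}. We include the usual truncation argument, to show that it is not affected by the degeneracy.

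\begin{proof}[Proof of Lemma \ref{nodal}]
Let $\V(D)$ be the closure of $C^1_c(D)$ in $\V$. By mollification, it contains the Lipschitz functions with compact support in $D$. By weak compactness, it contains the limit of every sequence that is bounded in $\V(D)$ and converges with respect to $\|\cdot\|$. The gradient of each of its elements vanishes a.e.\ outside $D$.

Let $\psi$ be the eigenfunction, with the sign chosen so that $\psi>0$ in $D$. It suffices to show that $u:=\1_D\psi$ belongs to $\V(D)$. Indeed, then $\nabla u=\1_D\nabla\psi$, and testing the eigenvalue equation with $u$ gives $h[u]=\lambda\|u\|^2$.

Choose $\phi_j\in C^1_c(\Omega)$ with $\phi_j\to\psi$ in $\V$ and a.e., and put
$$
u_j:=\1_D\,\big(\min\{\psi,\phi_j\}-1/j\big)_+\,.
$$
This function vanishes outside $D\cap\{\psi\geq1/j\}\cap\supp\phi_j$, which is a compact subset of $D$ because $\psi=0$ on $\Omega\cap\partial D$. Let $\zeta_j\in C^1_c(D)$ equal $1$ on that set. For fixed $j$, the Lipschitz functions $\zeta_j\,(\min\{\phi_l,\phi_j\}-1/j)_+$ are bounded in $\V(D)$ and converge to $u_j$ with respect to $\|\cdot\|$ as $l\to\infty$. Hence $u_j\in\V(D)$. At almost every point $\nabla u_j$ equals $\nabla\psi$, $\nabla\phi_j$ or $0$, so $h[u_j]\leq h[\psi]+h[\phi_j]$ is bounded. Finally, $0\leq u_j\leq u$ and $u_j\to u$ a.e., so $\|u_j-u\|\to0$. Therefore $u\in\V(D)$.
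\end{proof}

\section{Extensions and additional remarks}\label{sec:final}

The proof gives \eqref{eq:pleijel} for any $A$ and $w$ as in Section \ref{sec:strategy}, provided that $\mu(\Omega)<\infty$, that \eqref{eq:fkunif} holds with some $c>0$, and that the eigenfunctions are continuous. For instance, the argument of Subsection \ref{sec:fkbg} gives \eqref{eq:fkunif} with $c=d$ for every operator $-\sum_is_i^2\partial_i^2$ in which $s_i\in C(\R^d)$ is positive almost everywhere and independent of $x_i$.

We have not reproved the Courant-type bounds, the Weyl formula or the $L^2$ Sobolev inequalities of \cite{FH}, none of which is needed above. The finiteness of $\mu(\Omega)$ is essential to our argument, which says nothing about the question raised in \cite{FH} of what happens without it.

\end{document}
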